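\documentclass[final]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}

\title[Miscible displacement with measure data]{A short existence proof for miscible displacement with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

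\begin{abstract}
We give a short proof of the theorem of Droniou and Talbot that the Peaceman model has a weak solution when the wells are measures and the diffusion-dispersion tensor grows linearly with the velocity. The solution is the limit of one sequence of approximations, each built from linear equations by means of a time delay and a local average. No earlier existence result for the coupled system, or for equations with measure data, is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a solvent is pumped into an oil reservoir, it mixes with the oil and drives it towards the production wells. If the fluids are incompressible, this process is described by an elliptic-parabolic system that goes back to Peaceman and Rachford \cite{pr62}. Let the bounded domain $\Om\subset\RR^d$ be the reservoir, and let $Q=\Om\times(0,T)$. The pressure $p$, the Darcy velocity $\bu$ and the solvent concentration $c$ satisfy, in $Q$,
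\begin{gather}
\bu=-\frac{\bK}{\mu(c)}\big(\nabla p-\rho(c)\bg\big),\qquad \dive\bu=q^I-q^P,\label{eq:darcy}\\
\Phi\partial_tc-\dive\big(\bD(\cdot,\bu)\nabla c-c\bu\big)+q^Pc=q^I\hat c.\label{eq:conc}
\end{gather}
The rock has permeability $\bK$ and porosity $\Phi$, the mixture has viscosity $\mu$ and density $\rho$, and $\bg\in\RR^d$ is gravity. Fluid of concentration $\hat c$ is injected at the rate $q^I$, and the mixture is withdrawn at the rate $q^P$. With $\mathbf n$ the outer normal, the system is closed by
\begin{equation}\label{eq:side}
\begin{gathered}
\bu\cdot\mathbf n=\bD(\cdot,\bu)\nabla c\cdot\mathbf n=0\quad\text{on }\partial\Om\times(0,T),\\
\int_\Om p(x,t)\ud x=0,\qquad c(\cdot,0)=c_0.
\end{gathered}
\end{equation}
At the scale of the reservoir a well is a point or a curve, so $q^I$ and $q^P$ are taken to be measures. The velocity then need not be square integrable. Neither need $\bD(\cdot,\bu)$, since Peaceman's diffusion-dispersion tensor \cite{pe66} grows like $|\bu|$.

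For more regular wells, weak solutions were constructed by Feng \cite{fe95} and by Chen and Ewing \cite{ce99}. Fabrie and Gallou\"et \cite{fg00} treated measures when $\bD$ is bounded, and Choquet \cite{ch04} studied them in a compressible model. Existence for \eqref{eq:darcy}--\eqref{eq:side} with general measures and unbounded $\bD$ is due to Droniou and Talbot \cite{dt14}. Their proof, the only one known to us, starts from the existence theorem of \cite{fg00} and takes two successive limits, first in a truncation of $\bD$ and then in a regularisation of the wells. It draws on \cite{fg00} again for this regularisation, for the pressure estimates and for the limit of the production term. It also relies on stability theorems for Stampacchia's duality solutions \cite{dro00,stam65}. The same chain of approximations underlies their later work \cite{dt18} on vanishing molecular diffusion.

In this paper we prove the theorem of \cite{dt14} in full, with a single limit and without these inputs. Three observations make this possible.

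First, we approximate the non-conservative form of \eqref{eq:conc},
\[
\Phi\partial_tc-\dive(\bD(\cdot,\bu)\nabla c)+\bu\cdot\nabla c+q^I(c-\hat c)=0.
\]
Its maximum principle does not involve $\dive\bu$. Nor does its energy estimate, because dispersion absorbs convection. We may therefore truncate the velocity itself. If the velocity is also computed from the concentration at a slightly earlier time, only standard linear problems remain, and no fixed point theorem is needed.

Second, we regularise the wells by averaging the test functions over small balls. This preserves the balance between injection and production automatically. The averages of a H\"older function converge at a known rate, so by duality the approximate pressures converge \emph{uniformly with respect to the concentration}. Strong convergence of the velocities follows at once.

Third, one weak limit, taken with respect to the sum of the Lebesgue measure and the well measure, defines the concentration both in the reservoir and on the wells.

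Several ingredients are borrowed. Delaying the argument is Tonelli's classical device, and lagged coefficients are common in numerical schemes for this model; see for instance \cite{clls}. The duality argument is Stampacchia's \cite{stam65}, developed for Neumann conditions in \cite{dro00}. The use of H\"older's inequality to bound the dispersive flux comes from \cite{dt14,dt18}, and the idea of specifying $c$ on a Lebesgue null set to obtain the production term comes from \cite{fg00}. The one deep result we use is the De Giorgi--Nash estimate; regularity of this kind is also the basis of the duality solutions used in \cite{dt14}.

The theorem is stated in Section \ref{sec:assump}. Section \ref{sec:approx} constructs and estimates the approximations, and Section \ref{sec:limit} passes to the limit. Appendix \ref{sec:app} records the classical linear results that we need.

\section{Assumptions and main result}\label{sec:assump}

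We work under the hypotheses of \cite{dt14}. For the domain,
\begin{equation}\label{hyp:domain}
\begin{gathered}
T>0,\ d\ge1,\text{ and $\Om\subset\RR^d$ is bounded, open and connected,}\\
\text{with Lipschitz boundary.}
\end{gathered}
\end{equation}
The porosity $\Phi$ and the symmetric matrix field $\bK$ are measurable, and there are $\phi_*,k_*>0$ such that, for a.e.\ $x\in\Om$ and all $\xi\in\RR^d$,
\begin{equation}\label{hyp:rock}
\phi_*\le\Phi(x)\le\phi_*^{-1},\qquad k_*|\xi|^2\le\bK(x)\xi\cdot\xi\le k_*^{-1}|\xi|^2.
\end{equation}
For the fluid, we require only
\begin{equation}\label{hyp:fluid}
\rho\in C([0,1];\RR),\qquad\mu\in C([0,1];(0,\infty)).
\end{equation}
The tensor $\bD$ is a Carath\'eodory function from $\Om\times\RR^d$ to the symmetric matrices, and there are $\alpha,\Lambda>0$ such that, for a.e.\ $x\in\Om$ and all $\zeta,\xi\in\RR^d$,
\begin{equation}\label{hyp:D}
\bD(x,\zeta)\xi\cdot\xi\ge\alpha(1+|\zeta|)|\xi|^2,\qquad|\bD(x,\zeta)|\le\Lambda(1+|\zeta|).
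\end{equation}
The prescribed concentrations satisfy
\begin{equation}\label{hyp:conc}
\hat c\in L^\infty(0,T;C(\Ob)),\quad c_0\in L^\infty(\Om),\quad 0\le\hat c\le1\text{ and }0\le c_0\le1\text{ a.e.}
\end{equation}
By continuity, for a.e.\ $t$ the bounds on $\hat c(\cdot,t)$ hold at every point of $\Ob$. The wells are $q^I=a\nu$ and $q^P=b\nu$, where $\nu$ is a bounded non-negative Radon measure on $\Om$ and
\begin{equation}\label{hyp:wells}
\begin{gathered}
a,b\in L^\infty(0,T;C(\Ob)),\qquad a\ge0,\quad b\ge0,\\
\int_\Om a(x,t)\ud\nu(x)=\int_\Om b(x,t)\ud\nu(x)\quad\text{for all }t\in(0,T).
\end{gathered}
\end{equation}

Throughout, $q$, $r$ and $s$ denote exponents in the ranges
\begin{equation}\label{eq:exponents}
1<q<\frac d{d-1},\qquad 1<r<\frac{2d}{2d-1},\qquad 2d<s<\infty,
\end{equation}
where $d/(d-1)=\infty$ if $d=1$. A prime denotes a conjugate exponent or a dual space, and a subscript $\star$ denotes the subspace of functions with zero mean over $\Om$. We write $w(t)$ for $w(\cdot,t)$, $\Phi\partial_tw$ for $\partial_t(\Phi w)$, and $\bD(\bu)$ for the function $(x,t)\mapsto\bD(x,\bu(x,t))$. Constants $C$ depend only on the data and the exponents; any further dependence is shown by a subscript.

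\begin{definition}\label{def:weak}
A triple $(p,\bu,c)$ is a weak solution of \eqref{eq:darcy}--\eqref{eq:side} if the following hold for all exponents \eqref{eq:exponents}:
\begin{gather}
c\in L^2(0,T;H^1(\Om)),\qquad 0\le c\le1\text{ a.e.\ in }Q,\label{sol:c}\\
c\in L^\infty(0,T;L^1(\Om,\nu)),\qquad 0\le c(t)\le1\ \ \nu\text{-a.e., for a.e.\ }t,\label{sol:cnu}\\
\Phi\partial_tc\in L^2(0,T;(W^{1,s}(\Om))'),\label{sol:dt}\\
\Phi c\in C([0,T];(W^{1,s}(\Om))'),\qquad\Phi c(0)=\Phi c_0,\label{sol:ic}\\
\bD(\bu)\nabla c\in L^2(0,T;L^r(\Om)^d),\label{sol:flux}\\
p\in L^\infty(0,T;W^{1,q}_\star(\Om)),\qquad\bu\in L^\infty(0,T;L^q(\Om)^d);\label{sol:pu}
\end{gather}
for all $\varphi\in L^2(0,T;W^{1,s}(\Om))$,
\begin{multline}\label{sol:para}
\int_0^T\langle\Phi\partial_tc,\varphi\rangle\ud t+\int_Q\big(\bD(\bu)\nabla c-c\bu\big)\cdot\nabla\varphi\ud x\ud t\\
+\int_Qbc\varphi\ud\nu\ud t=\int_Qa\hat c\varphi\ud\nu\ud t;
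\end{multline}
and, for all $m\in(d,\infty)$ and $\psi\in L^1(0,T;W^{1,m}(\Om))$,
\begin{equation}\label{sol:ell}
\bu=-\frac{\bK}{\mu(c)}\big(\nabla p-\rho(c)\bg\big),\qquad-\int_Q\bu\cdot\nabla\psi\ud x\ud t=\int_Q(a-b)\psi\ud\nu\ud t.
\end{equation}
\end{definition}

\begin{theorem}[Droniou and Talbot \cite{dt14}]\label{th:main}
If \eqref{hyp:domain}--\eqref{hyp:wells} hold, then \eqref{eq:darcy}--\eqref{eq:side} has a weak solution in the sense of Definition \ref{def:weak}.
\end{theorem}

\begin{remark}
In \cite{dt14}, connectedness is implicit in the word ``domain''. If $\Om$ has several components, \eqref{sol:ell} forces the balance in \eqref{hyp:wells} to hold on each of them for a.e.\ $t$. When it does, the theorem applies to each component separately.
\end{remark}

\section{Existence of a solution to the approximate problem}\label{sec:approx}

\subsection{Approximating the wells and the pressure}

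For $h>0$, $w\in L^1(\Om)$ and $x\in\Ob$, let
\[
M_hw(x)=\frac1{|\Om\cap B(x,h)|}\int_{\Om\cap B(x,h)}w(y)\ud y.
\]
The denominator is continuous and positive on $\Ob$, so $M_h$ is a bounded linear map from $L^1(\Om)$ to $C(\Ob)$. It preserves order and constants. Directly from the definition, if $|z|\le1$ and $0<\theta\le1$, then
\begin{equation}\label{eq:comm}
\norm{M_h(z\varphi)-\varphi M_hz}_\infty\le h^\theta\norm{\varphi}_{C^{0,\theta}(\Ob)}.
\end{equation}
The case $z=1$ bounds $M_h\varphi-\varphi$.

Let $X$ be the set of pairs $(z,f)\in L^2(\Om)\times C(\Ob)$ with $0\le z\le1$ and $\int_\Om f\ud\nu=0$, with the metric of the product space. The matrices $A(z)=\bK/\mu(z)$ are symmetric, and they are bounded and elliptic uniformly in $z$. For $(z,f)\in X$, the Lax--Milgram lemma gives a unique $P_h=P_h(z,f)\in H^1_\star(\Om)$ such that
\begin{equation}\label{eq:Ph}
\int_\Om A(z)\big(\nabla P_h-\rho(z)\bg\big)\cdot\nabla\psi\ud x=\int_\Om fM_h\psi\ud\nu\qquad\forall\psi\in H^1(\Om).
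\end{equation}
Here $\psi$ need not have zero mean, because both sides vanish on constants. The lemma also gives
\begin{equation}\label{eq:PhH1}
\norm{P_h(z,f)}_{H^1(\Om)}\le C_h(1+\norm f_\infty).
\end{equation}

\begin{proposition}\label{prop:pressure}
Each map $P_h:X\to H^1(\Om)$ is continuous. Moreover, there is a map $P$ on $X$ with the following properties. For each $q$, $P$ is continuous from $X$ to $W^{1,q}_\star(\Om)$, and there is $\theta>0$ such that, for all $h>0$ and $(z,f)\in X$,
\begin{align}
\norm{P_h(z,f)}_{W^{1,q}(\Om)}&\le C(1+\norm f_\infty),\label{eq:Pbound}\\
\norm{P_h(z,f)-P(z,f)}_{W^{1,q}(\Om)}&\le Ch^\theta\norm f_\infty.\label{eq:Prate}
\end{align}
\end{proposition}

\begin{proof}
Let $(z_j,f_j)\to(z,f)$ in $X$. By \eqref{eq:Ph}, $e_j=P_h(z_j,f_j)-P_h(z,f)$ satisfies
\[
\int_\Om A(z_j)\nabla e_j\cdot\nabla e_j\ud x=\int_\Om R_j\cdot\nabla e_j\ud x+\int_\Om(f_j-f)M_he_j\ud\nu,
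\]
where
\[
R_j=\big(A(z)-A(z_j)\big)\nabla P_h(z,f)+\big(\rho(z_j)A(z_j)-\rho(z)A(z)\big)\bg.
\]
Now $R_j\to0$ in measure and $|R_j|\le C(1+|\nabla P_h(z,f)|)$, so $R_j\to0$ in $L^2(\Om)^d$. Hence $\norm{e_j}_{H^1}\le C\norm{R_j}_{L^2}+C_h\norm{f_j-f}_\infty\to0$, and $P_h$ is continuous.

Next, take $G\in L^\infty(\Om)^d$ with $\norm G_{L^{q'}}\le1$, and let $w\in H^1_\star(\Om)$ solve
\[
\int_\Om A(z)\nabla w\cdot\nabla\psi\ud x=\int_\Om G\cdot\nabla\psi\ud x\qquad\forall\psi\in H^1(\Om).
\]
Since $q'>d$, the De Giorgi--Nash estimate (Lemma \ref{lem:dgn}) gives $\norm{\nabla w}_{L^1}+\norm w_{C^{0,\theta}}\le C$, with $\theta$ and $C$ independent of $z$ and $G$. Test this equation with $P_h$, and \eqref{eq:Ph} with $w$, to obtain
\[
\int_\Om G\cdot\nabla P_h\ud x=\int_\Om fM_hw\ud\nu+\int_\Om\rho(z)A(z)\bg\cdot\nabla w\ud x\le C(1+\norm f_\infty).
\]
The function $w$ does not depend on $h$. Subtracting the identities for two radii $h$ and $k$ and using \eqref{eq:comm}, we find
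\[
\int_\Om G\cdot\nabla(P_h-P_k)\ud x=\int_\Om f(M_hw-M_kw)\ud\nu\le C(h^\theta+k^\theta)\norm f_\infty.
\]
Take the supremum over $G$ and apply the Poincar\'e--Wirtinger inequality. The first estimate becomes \eqref{eq:Pbound}. The second shows that $P_h(z,f)$ has a limit $P(z,f)$ in every $W^{1,q}_\star(\Om)$ as $h\to0$, and that \eqref{eq:Prate} holds.

As a locally uniform limit of continuous maps, $P$ is continuous into $W^{1,q}(\Om)$ whenever $q\le2$. Larger $q$ occur only for $d=1$, and continuity then follows by interpolation, since $P$ satisfies \eqref{eq:Pbound} for every finite $q$.
\end{proof}

\subsection{The delayed problem}

Fix an integer $n\ge1$. From now on $h=T/n$ is both the averaging radius and the delay. We put $c_n(t)=c_0$ for $t\le0$ and look for $c_n$ on $(0,T)$, with the flow given by
\begin{equation}\label{eq:flow}
\begin{gathered}
z_n(t)=c_n(t-h),\qquad p_n(t)=P_h\big(z_n(t),a(t)-b(t)\big),\\
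\bu_n=-A(z_n)\big(\nabla p_n-\rho(z_n)\bg\big).
\end{gathered}
\end{equation}
In this notation, \eqref{eq:Ph} says that for a.e.\ $t$,
\begin{equation}\label{eq:divun}
-\int_\Om\bu_n\cdot\nabla\psi\ud x=\int_\Om(a-b)M_h\psi\ud\nu\qquad\forall\psi\in H^1(\Om).
\end{equation}
For a bounded open interval $I$, let
\[
W(I)=\big\{w\in L^2(I;H^1(\Om))\cap C(\overline I;L^2(\Om)):\ \Phi\partial_tw\in L^2(I;(H^1(\Om))')\big\}.
\]

\begin{proposition}\label{prop:approx}
There exist $c_n\in W((0,T))$, with $c_n(0)=c_0$ and $0\le c_n\le1$, and $\bv_n\in L^\infty(Q)^d$ such that, with $\bu_n$ defined by \eqref{eq:flow},
\begin{equation}\label{eq:vn}
|\bv_n|\le|\bu_n|,\qquad\norm{\bu_n-\bv_n}_{L^2(Q)}^2\le1/n,
\end{equation}
and, for a.e.\ $t\in(0,T)$ and all $\varphi\in H^1(\Om)$,
\begin{multline}\label{eq:cn}
\langle\Phi\partial_tc_n,\varphi\rangle+\int_\Om\bD(\bv_n)\nabla c_n\cdot\nabla\varphi\ud x+\int_\Om\varphi\,\bv_n\cdot\nabla c_n\ud x\\
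+\int_\Om aM_h(c_n\varphi)\ud\nu=\int_\Om a\hat cM_h\varphi\ud\nu.
\end{multline}
\end{proposition}

\begin{proof}
Let $0\le j<n$, and suppose that $c_n$ is known up to time $jh$, with values in $[0,1]$. Then \eqref{eq:flow} defines $\bu_n$ on $I=(jh,(j+1)h)$. It is measurable by the continuity of $P_h$, and it belongs to $L^2(\Om\times I)^d$ by \eqref{eq:PhH1}. On $\Om\times I$ we set
\[
\bv_n=\bu_n\mathbf 1_{\{|\bu_n|\le L\}},
\]
where $L=L(n,j)$ is so large that $\norm{\bu_n-\bv_n}_{L^2(\Om\times I)}\le1/n$.

On $I$, \eqref{eq:cn} is now a linear equation for $c_n$. The fields $\bv_n$ and $\bD(\bv_n)$ are bounded, $\bD(\bv_n)$ is uniformly elliptic, and $\norm{M_h(w\varphi)}_\infty\le C_h\norm w_{L^2}\norm\varphi_{L^2}$. The bilinear form in \eqref{eq:cn} is therefore bounded on $H^1(\Om)$ and satisfies G\aa rding's inequality, and the right-hand side belongs to $L^\infty(I;(H^1(\Om))')$. Lions' theorem (Lemma \ref{lem:lions}) gives a solution $c_n\in W(I)$ that starts from the known value $c_n(jh)$.

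To see that $0\le c_n\le1$ on $\overline I$, take as test function
\[
w=\max(c_n-1,0)+\min(c_n,0).
\]
Since $0\le\hat c\le1$, we have $(c_n(y,t)-\hat c(x,t))w(y,t)\ge0$ for every $x$ and a.e.\ $y$. Averaging in $y$ gives $M_h(c_nw)\ge\hat cM_hw$ on $\Om$. Moreover $\nabla w=\mathbf 1_{\{w\ne0\}}\nabla c_n$. The chain rule \eqref{eq:chain}, with $\beta(\sigma)=\frac12\operatorname{dist}(\sigma,[0,1])^2$, thus yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Om\Phi w^2\ud x\le-\alpha\norm{\nabla w}_{L^2}^2+L\norm w_{L^2}\norm{\nabla w}_{L^2}\le\frac{L^2}{4\alpha\phi_*}\int_\Om\Phi w^2\ud x.
\]
As $w(jh)=0$, Gronwall's lemma gives $w=0$, which completes the induction step.

After $n$ steps we reach $T$. The pieces agree at the times $jh$, so $c_n\in W((0,T))$, and summing the squared truncation errors gives \eqref{eq:vn}.
\end{proof}

\subsection{Estimates}

\begin{proposition}\label{prop:est}
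For all exponents \eqref{eq:exponents}, there is $C$ independent of $n$ such that
\begin{align}
\norm{\bv_n}_{L^\infty(0,T;L^q(\Om))}\le\norm{\bu_n}_{L^\infty(0,T;L^q(\Om))}&\le C,\label{est:u}\\
\int_Q(1+|\bv_n|)|\nabla c_n|^2\ud x\ud t&\le C,\label{est:energy}\\
\norm{(1+|\bv_n|)\nabla c_n}_{L^2(0,T;L^r(\Om))}&\le C,\label{est:flux}\\
\norm{\Phi\partial_tc_n}_{L^2(0,T;(W^{1,s}(\Om))')}&\le C.\label{est:dt}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{est:u} follows from \eqref{eq:Pbound} and \eqref{eq:vn}.

Take $\varphi=c_n(t)$ in \eqref{eq:cn}. Since $0\le c_n\le1$, the convection term satisfies
\[
|c_n\bv_n\cdot\nabla c_n|\le\frac\alpha2|\bv_n||\nabla c_n|^2+\frac1{2\alpha}|\bv_n|,
\]
while $M_h(c_n^2)\ge0$ and $\hat cM_hc_n\le1$. Integrating in time and using \eqref{hyp:D} and \eqref{eq:chain}, we get
\[
\frac\alpha2\int_Q(1+|\bv_n|)|\nabla c_n|^2\ud x\ud t\le\frac12\int_\Om\Phi c_0^2\ud x+\frac1{2\alpha}\norm{\bv_n}_{L^1(Q)}+\int_Qa\ud\nu\ud t.
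\]
With \eqref{est:u}, this gives \eqref{est:energy}.

Given $r$, define $q$ by $\frac1r=\frac1{2q}+\frac12$. This $q$ lies in the range \eqref{eq:exponents}, and at a.e.\ time H\"older's inequality gives
\[
\norm{(1+|\bv_n|)\nabla c_n}_{L^r(\Om)}^2\le\norm{1+|\bv_n|}_{L^q(\Om)}\int_\Om(1+|\bv_n|)|\nabla c_n|^2\ud x.
\]
Hence \eqref{est:flux} follows from \eqref{est:u} and \eqref{est:energy}.

Finally, $W^{1,s}(\Om)$ embeds in $H^1(\Om)\cap C(\Ob)$, and $M_h$ does not increase the supremum norm. So \eqref{eq:cn} implies
\[
|\langle\Phi\partial_tc_n,\varphi\rangle|\le C\big(\norm{(1+|\bv_n|)\nabla c_n}_{L^{s'}(\Om)}+1\big)\norm\varphi_{W^{1,s}(\Om)}.
\]
Since $s'<2d/(2d-1)$, \eqref{est:dt} follows from \eqref{est:flux}.
\end{proof}

\section{Existence of a solution with measure data}\label{sec:limit}

We now prove Theorem \ref{th:main} by letting $n\to\infty$. Subsequences are not relabelled.

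\subsection{Convergence of the concentration and the flow}

By \eqref{est:energy}, \eqref{est:dt} and the Aubin--Lions lemma (Lemma \ref{lem:aubin}), a subsequence satisfies
\begin{equation}\label{conv:c}
c_n\to c\quad\text{strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1(\Om))$}.
\end{equation}
This gives \eqref{sol:c}. For each $s$, the sequence $(\Phi c_n)$ is bounded in the reflexive space $H^1(0,T;(W^{1,s}(\Om))')$, and therefore
\begin{equation}\label{conv:dt}
\Phi c_n\to\Phi c\quad\text{weakly in }H^1(0,T;(W^{1,s}(\Om))').
\end{equation}
This space embeds continuously in $C([0,T];(W^{1,s}(\Om))')$, and $\Phi c_n(0)=\Phi c_0$. Thus \eqref{sol:dt} and \eqref{sol:ic} hold.

The delay disappears in the limit. Indeed, by continuity of translations,
\[
\norm{z_n-c}_{L^2(Q)}\le(h|\Om|)^{1/2}+\norm{c_n-c}_{L^2(Q)}+\norm{c(\cdot-h)-c}_{L^2(h,T;L^2(\Om))}\to0.
\]
After a further extraction, for a.e.\ $t$ we have $z_n(t)\to c(t)$ a.e.\ in $\Om$ and in $L^2(\Om)$. Define
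\[
p(t)=P\big(c(t),a(t)-b(t)\big),\qquad\bu=-A(c)\big(\nabla p-\rho(c)\bg\big).
\]
Since $P$ is continuous and inherits the bound \eqref{eq:Pbound}, these functions are measurable and satisfy \eqref{sol:pu}. For a.e.\ $t$, writing $f=a(t)-b(t)$, Proposition \ref{prop:pressure} gives
\[
\norm{p_n(t)-p(t)}_{W^{1,q}}\le Ch^\theta+\norm{P(z_n(t),f)-P(c(t),f)}_{W^{1,q}}\to0.
\]
The coefficients $A(z_n(t))$ and $\rho(z_n(t))$ are bounded and converge a.e., so $\bu_n(t)\to\bu(t)$ in $L^q(\Om)^d$ for a.e.\ $t$.

At such a time we may pass to the limit in \eqref{eq:divun} for any $\psi\in C^\infty(\RR^d)$, because $M_h\psi\to\psi$ uniformly on $\Om$. This gives
\[
-\int_\Om\bu(t)\cdot\nabla\psi\ud x=\int_\Om(a(t)-b(t))\psi\ud\nu.
\]
For $m>d$, both sides are continuous in $\psi\in W^{1,m}(\Om)$, so the identity extends to that space by density. Integration in time proves \eqref{sol:ell}.

By \eqref{est:u} and dominated convergence in time, $\bu_n\to\bu$ in $L^1(Q)^d$. By \eqref{eq:vn}, the same is true of $\bv_n$. Using \eqref{conv:c} and $0\le c_n\le1$, and extracting once more, we obtain
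\begin{equation}\label{conv:u}
c_n\bu_n\to c\bu\quad\text{in }L^1(Q)^d,\qquad\bv_n\to\bu\quad\text{a.e.\ in }Q.
\end{equation}

\subsection{The diffusion-dispersion term}

Fix $r$. By \eqref{hyp:D} and \eqref{est:flux}, the sequence $(\bD(\bv_n)\nabla c_n)$ is bounded in the reflexive space $L^2(0,T;L^r(\Om)^d)$. Let $F$ be the weak limit of a subsequence.

By \eqref{conv:u}, $\bD(\bv_n)\to\bD(\bu)$ a.e. Egorov's theorem provides sets $E\subset Q$, with $|Q\setminus E|$ arbitrarily small, on which $\bD(\bu)$ is bounded and the convergence is uniform. For such a set, \eqref{conv:c} shows that $\bD(\bv_n)\nabla c_n\to\bD(\bu)\nabla c$ weakly in $L^2(E)^d$. Hence $F=\bD(\bu)\nabla c$ a.e.\ in $E$, and so a.e.\ in $Q$. This proves \eqref{sol:flux} and
\begin{equation}\label{conv:flux}
\bD(\bv_n)\nabla c_n\to\bD(\bu)\nabla c\quad\text{weakly in }L^2(0,T;L^r(\Om)^d).
\end{equation}

\subsection{The concentration on the wells}

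So far $c$ is determined only up to Lebesgue null sets, which $\nu$ may charge. We now choose a representative. Consider the finite Borel measure on $Q$ given by
\[
\mathrm d\lambda=\mathrm dx\ud t+\mathrm d\nu\ud t.
\]
The functions $M_hc_n$ are continuous on $Q$, with values in $[0,1]$. A subsequence therefore converges weakly in $L^2(Q,\lambda)$ to a Borel function $\gamma:Q\to[0,1]$. Each summand of $\lambda$ is at most $\lambda$, so the convergence is also weak in $L^2(Q,\mathrm dx\ud t)$ and in $L^2(Q,\mathrm d\nu\ud t)$.

At distance more than $h$ from $\partial\Om$, the operator $M_h$ is convolution with an even kernel. For $\varphi\in C^\infty_c(Q)$ and large $n$, we thus have
\[
\int_Q\varphi M_hc_n\ud x\ud t=\int_Qc_nM_h\varphi\ud x\ud t\to\int_Qc\varphi\ud x\ud t.
\]
Hence $\gamma=c$ Lebesgue-a.e., and we take $\gamma$ as the representative of $c$. The properties already proved are unaffected. Since $\gamma$ is Borel with values in $[0,1]$, \eqref{sol:cnu} holds, and by construction
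\begin{equation}\label{conv:wells}
M_hc_n\to c\quad\text{weakly in }L^2(Q,\mathrm d\nu\ud t).
\end{equation}

\subsection{Passing to the limit}

Let $\varphi\in C^\infty(\RR^{d+1})$. For a.e.\ $t$ we may take $\psi=c_n(t)\varphi(t)\in H^1(\Om)$ in \eqref{eq:divun}, which gives
\[
\int_\Om aM_h(c_n\varphi)\ud\nu=\int_\Om bM_h(c_n\varphi)\ud\nu-\int_\Om c_n\bu_n\cdot\nabla\varphi\ud x-\int_\Om\varphi\,\bu_n\cdot\nabla c_n\ud x.
\]
Substituting this in \eqref{eq:cn} and integrating in time, we recover the conservative form up to a truncation error:
\begin{multline*}
\int_0^T\langle\Phi\partial_tc_n,\varphi\rangle\ud t+\int_Q\big(\bD(\bv_n)\nabla c_n-c_n\bu_n\big)\cdot\nabla\varphi\ud x\ud t+\int_QbM_h(c_n\varphi)\ud\nu\ud t\\
=\int_Qa\hat cM_h\varphi\ud\nu\ud t+\int_Q\varphi\,(\bu_n-\bv_n)\cdot\nabla c_n\ud x\ud t.
\end{multline*}
The first two terms converge by \eqref{conv:dt}, \eqref{conv:flux} and \eqref{conv:u}. By \eqref{eq:comm}, replacing $M_h(c_n\varphi)$ by $\varphi M_hc_n$ and $M_h\varphi$ by $\varphi$ changes the two well terms by $O(h)$. The production term then converges by \eqref{conv:wells}. The last term is $O(n^{-1/2})$ by \eqref{eq:vn} and \eqref{est:energy}. This proves \eqref{sol:para} for smooth $\varphi$.

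Smooth functions are dense in $L^2(0,T;W^{1,s}(\Om))$. Each term of \eqref{sol:para} is continuous on this space, by \eqref{sol:dt}, by \eqref{sol:flux} and \eqref{sol:pu} with $r=q=s'$, and by the embedding of $W^{1,s}(\Om)$ in $C(\Ob)$. Hence \eqref{sol:para} holds for all the required test functions, and Theorem \ref{th:main} is proved. \qed

\appendix

\section{Some classical lemmas}\label{sec:app}

Here $\Om$ and $\Phi$ satisfy \eqref{hyp:domain} and \eqref{hyp:rock}. The first lemma is the De Giorgi--Nash estimate for the Neumann problem; see \cite[Section 3.1]{nit11}. We recall its reduction to the interior estimate, to show that the constants are uniform in the coefficients and to cover $d=1$.

\begin{lemma}\label{lem:dgn}
Let $d<m<\infty$ and $\kappa>0$. There are $\theta\in(0,1)$ and $C$, depending only on $\Om$, $m$ and $\kappa$, with the following property. Let $A$ be a measurable symmetric matrix field with $\kappa|\xi|^2\le A\xi\cdot\xi\le\kappa^{-1}|\xi|^2$, let $G\in L^\infty(\Om)^d$, and let $w\in H^1_\star(\Om)$ satisfy
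\[
\int_\Om A\nabla w\cdot\nabla\psi\ud x=\int_\Om G\cdot\nabla\psi\ud x\qquad\forall\psi\in H^1(\Om).
\]
Then $\norm{\nabla w}_{L^1(\Om)}+\norm w_{C^{0,\theta}(\Ob)}\le C\norm G_{L^m(\Om)}$.
\end{lemma}

\begin{proof}
If $d=1$, then $\nabla\psi$ ranges over all of $L^2(\Om)$. So $A\nabla w=G$, and the claim holds with $\theta=1-1/m$.

Let $d\ge2$. Taking $\psi=w$ gives $\norm w_{H^1}\le C\norm G_{L^2}\le C\norm G_{L^m}$. The interior estimate \cite[Theorem 8.24]{gt} states that an $H^1$ solution of $\dive(A\nabla w)=\dive G$ in a ball $B$ satisfies, on any smaller concentric ball $B'$,
\[
\norm w_{C^{0,\theta}(\overline{B'})}\le C\big(\norm w_{L^2(B)}+\norm G_{L^m(B)}\big),
\]
where $\theta>0$ and $C$ depend only on $d$, $m$, $\kappa$ and the radii.

Near a boundary point, a bi-Lipschitz change of variables flattens $\partial\Om$. It gives an equation of the same form on a half-ball $B\cap\{x_d>0\}$, with ellipticity controlled by $\kappa$ and $\Om$, and with test functions that need not vanish on $\{x_d=0\}$. Let $S$ be the reflection in this hyperplane, and extend $w$, $A$ and $G$ to the other half by $w\circ S$, $S(A\circ S)S$ and $S(G\circ S)$. Testing on the half-ball with $\psi+\psi\circ S$, for $\psi\in C^\infty_c(B)$, shows that the extensions satisfy the equation in $B$. The interior estimate thus applies near every point of $\Ob$, and a finite covering completes the proof.
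\end{proof}

The next lemma is J.-L. Lions' theorem \cite[Theorem 10.9]{bre11}, for the space $H^1(\Om)$ and the pivot space $L^2(\Om,\Phi\ud x)$.

\begin{lemma}\label{lem:lions}
Let $I=(t_0,t_1)$, and let $\mathcal B(t;\cdot,\cdot)$ be bilinear forms on $H^1(\Om)$, measurable in $t\in I$ and uniformly bounded. Assume G\aa rding's inequality: for some $\delta,\omega>0$,
\[
\mathcal B(t;\varphi,\varphi)\ge\delta\norm\varphi_{H^1}^2-\omega\norm\varphi_{L^2}^2\quad\text{for a.e.\ $t$ and all $\varphi\in H^1(\Om)$}.
\]
Then, for $\ell\in L^2(I;(H^1(\Om))')$ and $w_0\in L^2(\Om)$, there is a unique $w\in W(I)$ with $w(t_0)=w_0$ such that, for a.e.\ $t$ and all $\varphi\in H^1(\Om)$,
\[
\langle\Phi\partial_tw(t),\varphi\rangle+\mathcal B(t;w(t),\varphi)=\langle\ell(t),\varphi\rangle.
\]
\end{lemma}

We also use the usual chain rule in $W(I)$. If $w\in W(I)$ and $\beta\in C^1(\RR)$ has a Lipschitz derivative, then $t\mapsto\int_\Om\Phi\beta(w(t))\ud x$ is absolutely continuous and
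\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\int_\Om\Phi\beta(w)\ud x=\langle\Phi\partial_tw,\beta'(w)\rangle.
\end{equation}
Indeed, this is clear for the mollifications $w_\varepsilon$ of $w$ in time. On any interval $J\Subset I$, we have $w_\varepsilon\to w$ in $C(\overline J;L^2(\Om))$, $\Phi\partial_tw_\varepsilon\to\Phi\partial_tw$ in $L^2(J;(H^1(\Om))')$, and $\beta'(w_\varepsilon)\to\beta'(w)$ weakly in $L^2(J;H^1(\Om))$. The integrated identity therefore passes to the limit.

The last lemma is the Aubin--Lions lemma \cite[Corollary 4]{sim87}. It is applied to the compact embedding of $H^1(\Om)$ in $L^2(\Om)$ and to the continuous injection $w\mapsto\Phi w$ of $L^2(\Om)$ into $(W^{1,s}(\Om))'$.

\begin{lemma}\label{lem:aubin}
If $(w_n)$ is bounded in $L^2(0,T;H^1(\Om))$ and $(\Phi\partial_tw_n)$ is bounded in $L^2(0,T;(W^{1,s}(\Om))')$ for some $s\in(2d,\infty)$, then $(w_n)$ is relatively compact in $L^2(Q)$.
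\end{lemma}

\end{document}
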